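\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\tilde O}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Event-chain Monte Carlo for hard-sphere fluids without hydrodynamic
slowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe an event-chain algorithm for $N$ hard spheres in which each
chain starts near the end of the previous one, after a backward shift
fixed by the pressure. The chains are interspersed with Metropolis moves
of range $\log^2N$. In every dimension $d\ge2$, and at every fixed density
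below a small threshold, we prove that the algorithm decorrelates in $N$
moves, up to logarithmic factors. This scaling is optimal. It corresponds
to the dynamical exponent $z=0$, which for hard-disk fluids had only been
observed numerically. When the chains are started independently, the same
moves are slower by at least the linear size of the system, again up to
logarithms.
\end{abstract}

\maketitle

Hard spheres have long been the proving ground of simulation methods. In
the straight event-chain (SEC) algorithm of Bernard, Krauth and Wilson
\cite{bkw}, a sphere moves along a fixed direction and hands its motion
over to the sphere that it hits, until the displacements add up to a length
$\ell$. For hard disks this was measured to be some forty times faster than
the local Metropolis algorithm, and it led to the identification of the
melting scenario \cite{melting}. Its authors asked whether event chains can
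also improve the scaling of the correlation time. In a fluid, the obstacle
is the conservation of particles. A density wave that spans a box of side
$L$ survives for $NL^z$ single-particle moves, with $z=2$ for diffusive and
$z=1$ for ballistic dynamics.

In this paper, we construct an event-chain algorithm for which $z=0$ can be
proved in dimension $d\ge2$. It keeps the SEC move, but chooses the first
sphere of each chain with a pointer that remembers where the last chain
ended. The proof covers all bounded observables, at a small density that
does not depend on $N$. We also prove that the memory of the pointer is
needed.

Most analyses of event chains concern one dimension
\cite{kapfer,lei,essler,flow}. There, Lei, Krauth and Maggs \cite{factor}
found that it pays to cancel the drift of the active particle with a
``factor field'' equal to the pressure (see \cite{gulliford} for a recent
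extension). The work closest to ours is that of Maggs and Krauth
\cite{maggs}, who carried factor fields over to two dimensions and observed
$z=0$ in simulations of the hard-disk fluid. We take the idea of cancelling
the drift from these papers, and implement it differently. For hard spheres
in $d\ge2$, the published rigorous results on event chains that we know of
establish ergodicity, without an estimate in terms of $N$ \cite{pdmp}.
Rapid mixing is known for algorithms that relocate, insert or delete
spheres anywhere in the box \cite{kannan,goebel}. These bypass transport
altogether.

We consider $N$ indistinguishable spheres of unit diameter in a periodic
cube of volume $V=L^d$, at fixed $\rho=N/V$. Let $v$ be the volume of the
unit ball, $v_s=2^{-d}v$ that of a sphere, and
\[
\eps=\rho v=2^d\eta,\quad R=\frac{L}{\lceil L/\log^2N\rceil},\quad
J=\lfloor R/10\rfloor ,
\]
where $\eta$ is the occupied volume fraction. The cube of half-side $r$
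around $p$ is $K_r(p)$. A state consists of the set $X$ of centers, a point
$p$ of the box (the pointer), and one of the $d$ positive axis directions
$e$. Four moves are performed at Poisson times.

(i) At rate $1$: if $p$ lies inside a sphere, this sphere starts an SEC
move of length $\ell$ in direction $e$. The pointer rides on the moving
sphere, and at each collision it jumps to the corresponding point of the
struck sphere. Afterwards, whether or not a chain was run, $p$ is replaced
by $p-ce$.

(ii) At rate $1$: $p$ hops to a uniform point of $K_{2R}(p)$.

(iii) At rate $1$: a random center in $K_{3R}(p)$, if there is one, is
moved to a uniform point of this cube, unless that creates an overlap.

(iv) At rate $L^{-2}$: $p$ and $e$ are redrawn uniformly.

The SEC motion conserves volume \cite{bkw,pdmp}, and the offset of $p$ from
the moving center is constant. Move (i) is therefore a volume-preserving
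bijection $T$, defined almost everywhere. The other moves satisfy detailed
balance, so the uniform distribution $\pi$ is stationary. With cell lists,
the mean cost of a move in equilibrium is at most a power of $\log N$. Let
$c_*$ be the mean advance of the pointer along $e$ in move (i), before the
shift. By the pressure formula of \cite{michel}, $c_*=\ell v_sP$, with $P$
the pressure in thermal units. We shall see that $0<c_*<\ell$.

Our main result is the following. \emph{There is an absolute constant
$\eps_0>0$ such that, for $d\ge2$, fixed $\eps\le\eps_0$ and $\ell>0$, any
$c\in[0,\ell]$, and large $N$, the generator $\LL$ of the algorithm
satisfies}
\begin{gather}
\|\exp(t\LL)f\|_{L^2(\pi)}\le2^{1-t/\tau}\|f\|_{L^2(\pi)}
+\delta_N\|f\|_\infty,\label{main}\\
\tau=N(\log N)^\kappa M,\qquad M=1+L^2(c-c_*)^2,\nonumber
\end{gather}
\emph{for all $t\ge0$ and all bounded $f$ of zero mean. Here
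$\delta_N=O(N^{-k})$ for every $k$, and $\kappa$ and $\delta_N$ depend only
on $d,\rho,\ell$.}

If $c=c_*+O(1/L)$, every observable that is bounded by a power of $N$ times
its standard deviation thus decorrelates in $N$ moves, up to logarithms.
Likewise, by the Cauchy--Schwarz inequality, any initial distribution with
density at most $N^k$ relative to $\pi$ converges in total variation within
time $O(\tau\log N)$.

The mechanism can be guessed from a single density wave of wave number $q$.
It couples with strength $q/\sqrt N$ to the same Fourier mode of the
pointer. If the pointer diffuses without drift, that mode is damped at a
rate $q^2$, and the wave decays at the rate $(q^2/N)/q^2=1/N$. The
difficulty is that the velocity of the pointer depends on the spheres
around it, and vanishes only on average. We will replace this velocity by a
sum of \emph{constant} velocities in systems of $N,N-1,N-2,\dots$ spheres.
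As in recent work on lifted processes \cite{flow,eberle}, we then test the
equation of motion against suitable functions to bound the resolvent. The
use of a martingale decomposition is inspired by \cite{luyau}, and that of
the pointer's Green function by the theory of self-repelling walks
\cite{htv}.

To begin the proof, we fix the notation. Any quantity that is $O(N^{-k})$
for every $k$ is called negligible and is written $\delta_N$. We write
$a\lesssim b$, or $a=\Ot(b)$, if $|a|\le(\log N)^\kappa b+\delta_N$ for
some $\kappa$. The letter $C$ denotes absolute constants, and $\eps$ is
taken small compared with finitely many of them. In particular,
$(C\eps)^J$ is negligible. The functions that we estimate are bounded by a
fixed power of $N$, so events of negligible probability can be dropped.
Factors that grow exponentially with an index $n$ are always displayed.

We denote by $E_n$ the equilibrium average for $N-n$ spheres in the same
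box. The spheres are labelled at random, and $S_m=(x_1,\dots,x_m)$. We set
$\langle G,G'\rangle_n=\int\dd p\,E_n[G^*G']$, with norm $\|G\|_n$, and
omit the index $n=0$. The gradient $\nabla$ acts on $p$, and $\overline G$
is the average of $G$ over $p$.

We need four standard facts. The first concerns the volume $I_k(S)$ of
ordered $k$-tuples that can be added to $S$ without overlap. A sphere
excludes at most a volume $v$, so
\begin{equation}
(1-\eps)V\le I_{k+1}(S)/I_k(S)\le V\quad(|S|+k\le N).\label{ratio}
\end{equation}
Put $Z_k=I_k(\emptyset)/k!$ and $\lambda=\rho/(1-\eps)\le2\rho$. By
\eq{ratio}, $Z_{N-n}/Z_N\le\lambda^n$, and under each $E_n$ the $k$-point
densities are at most $\lambda^k$. A cube $K$ of side between $R$ and $7R$
thus holds $k$ or more centers with probability at most
$(\lambda|K|)^k/k!$. Up to a negligible probability, it holds at most
$12\rho|K|$ centers, and at least half of it is free for inserting a
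sphere. Also, the law of $S_m$ under $E_n$ has the density
\[
r_n(S)=\frac{I_{N-n-m}(S)\,I_N(\emptyset)}{I_{N-m}(S)\,I_{N-n}(\emptyset)}
\in[2^{-n},2^n]
\]
relative to its law under $E_0$. In the same way, the laws under $E_n$ and
$E_{n+j}$ differ by a factor of at most $2^j$.

For the second fact, confine $k$ centers to a region $\Omega$ with
$kv\le|\Omega|/3$. Given the others, a center is uniform on its free
region. Moving one of the others changes this law by at most
$v/(|\Omega|-kv)$ in total variation. The rows and columns of Dobrushin's
interdependence matrix therefore sum to at most $1/2$. This implies
\cite{wu}
\begin{equation}
\Var G\le2\textstyle\sum_iE\Var(G\mid x_j,\,j\ne i).\label{dob}
\end{equation}
It also implies \cite{kuelske} that if moving one center changes a real $G$
by at most $a$, then $|G-EG|>s$ with probability at most
$2\exp(-s^2/8ka^2)$.

The third fact is the Mayer expansion. Let $\one(Y)$ indicate the absence
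of overlaps in $Y$, and let $A$ be one sphere or two spheres in contact.
Treating $A$ as a single vertex, and collecting the Mayer graphs by the
component that contains it, gives
\begin{equation}
\one(A\cup Y)=\sum_{B\subset Y}U_A(B)\,\one(Y\setminus B).\label{mayer}
\end{equation}
Here $U_A(\emptyset)=1$, and $|U_A(B)|$ is at most the number of spanning
trees of the overlap graph \cite{penrose}. Hence $B$ stays within a
distance $j=|B|$ of $A$, and
\[
\frac1{j!}\int|U_A(B)|\,\dd B\le\frac{(j+1)^{j-1}}{j!}(2v)^j\le(6v)^j .
\]

The fourth fact is that, for a function $g(p)$ and a cube $K$ as above,
\begin{equation}
\avg_K|g-\overline g|^2\lesssim\int|\nabla g|^2,\quad
\int|g-\overline g|^2\le L^2\!\int|\nabla g|^2 .\label{trace}
\end{equation}
The second inequality is Poincar\'e's. For the first, Poincar\'e's
inequality in $K$ lets us replace $g$ by its mean $g_K$ over $K$. If
$\phi(q)$ is the mean of $\exp(iq\cdot p)$ over $K$, then
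$|g_K-\overline g|^2\le V^{-1}\sum_{q\ne0}|\phi(q)/q|^2\int|\nabla g|^2$.
The modes $|q|\le1$ contribute $O(\log L)$ to the prefactor, because
$d\ge2$. The others contribute at most $1$, by Parseval's identity.

As a first step, we approximate an arbitrary function by one that does not
see the spheres near the pointer. We call $G(Y,p)$, defined for all finite
sets $Y$, \emph{blind} if it does not depend on the points of $Y$ in
$K_R(p)$. Let $b$ run over the cubic lattice of spacing $R$, and let
$\chi_b$ be the multilinear hat functions, which are supported in $K_R(b)$
and sum to one. Given $g(X,p)$, average it over $p\in K_R(b)$, and take the
conditional expectation under $E_0$ given the centers outside $K_{2R}(b)$.
The result $g^b$ is a function of these outside centers. We set it to zero
where the conditioning is impossible. Then
\[
\SSS g=\textstyle\sum_b\chi_b(p)\,g^b
\]
and its gradient are blind. If $\DD$ is the Dirichlet form of moves (ii)
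and (iii), we have
\begin{equation}
\|g-\SSS g\|^2+\|\nabla\SSS g\|^2\lesssim\DD(g).\label{smooth}
\end{equation}
Indeed, the hops (ii) bound the variance of $g$ over $p\in K_R(b)$. For
such $p$, the cube $K_{2R}(b)$ lies in $K_{3R}(p)$. Up to a negligible
probability, \eq{dob} applies to the centers in $K_{2R}(b)$ given the
outside ones, and it bounds the conditional variance by the moves (iii).
Together these give
$\sum_b\int_{K_R(b)}\dd p\,E_0|g-g^b|^2\lesssim\DD(g)$. It remains to write
$g-\SSS g=\sum_b\chi_b(g-g^b)$ and
$\nabla\SSS g=\sum_b\nabla\chi_b\,(g^b-g)$.

Blind functions can be evaluated with fewer spheres. For $G\ge0$, $n\le J$
and $K=K_R(p)$,
\begin{equation}
E_{n+1}G\le\frac4{\rho|K|}\,E_n\!\!\sum_{x\in X\cap K}\!\!G(X\setminus x)
+\delta_N .\label{insert}
\end{equation}
This holds because the expectation on the right equals
$Z_{N-n-1}/Z_{N-n}\ge\rho/2$ times the $E_{n+1}$-average of $G$ multiplied
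by the free volume of $K$. For a blind $G$, \eq{insert} gives
$\|G\|_{n+1}^2\le48\|G\|_n^2+\delta_N$, so that
\begin{equation}
\|G\|_n\le7^n(\|G\|+\delta_N),\qquad n\le J.\label{seven}
\end{equation}

The second step is to compute the action of an event chain on blind
functions. Long chains are rare. The active center only advances along $e$,
so the first $J+2$ spheres of a chain are distinct. Each is located at
$s_je+\sigma_j$ from its predecessor, where $\sigma_j$ is a unit contact
vector and $\sum_js_j\le\ell$. By the bound on the densities, $k\le J+1$
successive collisions occur with probability at most
$(\lambda v'\ell)^k/k!$, where $v'$ is the volume of the unit ball in
$d-1$ dimensions. Up to a constant, the same expression bounds the mean
number of collisions that are followed by $k$ others within a displacement
$\ell$. In a chain with more than $J$ collisions, at least half of them are
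of this kind for $k=\lfloor J/2\rfloor$. Such chains are thus negligible,
even when weighted by their number of collisions.

Let $\varphi$ and $F$ both be of the form $\SSS g$. Join the successive
positions of the pointer in move (i) by a polygonal path $\Gamma$,
including the jumps and the final shift. With at most $J$ collisions, this
path and all displaced spheres remain in $K_{R/2}(p)$. By blindness,
\[
F\circ T-F=\int_\Gamma\nabla F(X,p')\cdot\dd p'.
\]
For piecewise multilinear functions, the supremum of the gradient over
$K_R(p)$ has an $L^2$ norm comparable to that of the gradient itself.
Therefore $\|\varphi\circ T-\varphi\|\lesssim\|\nabla\varphi\|$. For the
same reason, up to an error $\Ot(\|\nabla\varphi\|\|\nabla F\|)$,
\[
\langle\varphi,F\circ T-F\rangle\simeq\int\dd p\,E_0\int_\Gamma H\cdot\dd p',
\qquad H=\varphi^*\nabla F .
\]
In $H$ we may use the current configuration instead of the initial one.

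Since the motion is stationary, this line integral has three parts. The
shift gives $-c\int\dd p\,E_0[e\cdot H]$. The free motion gives $\ell$
times the average of $e\cdot H$ over the states in which $p$ lies in a
sphere. The collisions give
\begin{multline*}
\frac{\ell}{Z_N}\int\dd x\int_{|\sigma|=1}\!\!\dd\sigma\,(\sigma\cdot e)_+
\int_{|o|<1/2}\!\!\dd o\int_0^1\dd s\\
\times\int\frac{\dd Y}{(N-2)!}\,\one(A\cup Y)\,
\sigma\cdot H(A\cup Y,x+o+s\sigma),
\end{multline*}
with $A=\{x,x+\sigma\}$. We insert \eq{mayer} into the last two parts.
Clusters with $|A\cup B|>J$ are negligible. The others are invisible to
$H$ and do not wrap around the box, so they integrate to constants. Let
$\alpha_j$ and $\alpha'_j$ be the values of $\int U_A(B)\,\dd B/j!$ for
$|A|=1$ and $|A|=2$, with $\alpha'_{-1}=0$. By rotation invariance,
$\alpha_j'$ does not depend on $\sigma$. Using
$\int(\sigma\cdot e)_+\sigma\,\dd\sigma=ve/2$, we obtain
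\begin{equation}
\langle\varphi,F\circ T-F\rangle=\sum_{n=0}^J\gamma_n
\langle\varphi,\partial_eF\rangle_n
+\Ot(\|\nabla\varphi\|\|\nabla F\|),\label{flux}
\end{equation}
where $\gamma_0=-c$ and, for $n\ge1$,
\[
\gamma_n=\ell v_s\left(\alpha_{n-1}+\tfrac v2\alpha'_{n-2}\right)
Z_{N-n}/Z_N .
\]
These are the constant velocities announced above. They satisfy
$\ell\eta\le\gamma_1\le2\ell\eta$ and, for $n\ge1$,
\begin{equation}
|\gamma_n|\le\gamma_1(C\eps)^{n-1},\qquad
\sum_{k=0}^J\gamma_k=c_*-c+\Ot(0).\label{gamma}
\end{equation}
The last relation is the same computation for the constant field $H=e$. It
shows that $0<c_*<\ell$.

In the third step, we turn \eq{flux} into an equation for conditional
averages. Let $|f|\le1$, let $f_e$ be $f$ at fixed direction, and let $u(X)$
be the average of $f$ over $p$ and $e$. For functions that depend on $e$,
norms and scalar products include the average over $e$. Each of the four
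moves makes a nonnegative contribution to
$\EE=-\operatorname{Re}\langle f,\LL f\rangle$, and
\begin{equation}
\|f_e\circ T-f_e\|^2+\DD(f_e)+L^{-2}\|f_e-u\|^2\le2d\,\EE.\label{energy}
\end{equation}
We put $F_e=\SSS f_e$, and write $\LL_e$ for the generator of moves
(i)--(iii).

Take $0\le m\le N-2J$ and a symmetric function $W(S,p)$ of $m$ centers,
Lipschitz in $p$. Our test function $\Phi(Y,p)$ is the average of $W$ over
the $m$-element subsets of $Y$. We measure its size by
\[
\WW^2=\theta_m\left(\|\nabla W\|^2+E_0|\overline W|^2\right),\qquad
\theta_m=\frac N{N-m}.
\]
Let $D_x\Phi=\Phi(Y)-\Phi(Y\setminus x)$, and $\xi=m/|Y|$. For a uniformly
chosen subset $S$, $D_x\Phi$ is the covariance of $W$ with the indicator of
$x\in S$, divided by $1-\xi$. The covariance matrix of these indicators has
norm at most $2\xi(1-\xi)$. For $|Y|\ge N-J$, it follows that
\[
\sum_{x\in Y}|D_x\Phi|^2\le4\theta_m\avg_{S\subset Y}|W(S)|^2 .
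\]
The same inequality holds for $\nabla W$ and for $\overline W$. Applying
\eq{trace} to each $D_x\Phi$ on the cube $K_{3R}(x)$, we find
\begin{equation}
\int\dd p\,E_n\!\!\sum_{x\in X\cap K_{3R}(p)}\!\!|D_x\Phi|^2
\lesssim2^n\WW^2,\quad n\le J.\label{removal}
\end{equation}
A Metropolis move is a removal followed by an insertion, and the two have
the same statistics by reversibility. Hence $\DD(\Phi)\lesssim\WW^2$. By
\eq{smooth}, $\varphi=\SSS\Phi$ obeys
$\|\Phi-\varphi\|+\|\nabla\varphi\|\lesssim\WW$. Since $\varphi$ is blind,
Eqs.~(\ref{insert}) and (\ref{removal}) give
\[
\|\Phi-\varphi\|_{n+1}^2\le96\|\Phi-\varphi\|_n^2+\Ot(2^n\WW^2),
\]
so that $10^{-n}\|\Phi-\varphi\|_n\lesssim\WW$ for $n\le J$.

We now evaluate $\langle\Phi,\LL_ef_e\rangle$, up to errors
$\Ot(\WW\EE^{1/2})$. The reversible moves contribute at most
$\DD(\Phi)^{1/2}\DD(f_e)^{1/2}$. In $\langle\Phi,f_e\circ T-f_e\rangle$ we
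replace $\Phi$ by $\varphi$, using \eq{energy}. We next replace $f_e$ by
$F_e$, at a cost of at most $\|\varphi\circ T-\varphi\|\|f_e-F_e\|$, and
apply \eq{flux}. Last, we replace $\varphi$ by $\Phi$ in each term of the
sum. By \eq{seven} applied to $\nabla F_e$, this costs
$\sum_n|\gamma_n|70^n\,\Ot(\WW\EE^{1/2})$, and the series converges by
\eq{gamma}. What remains is $\sum_n\gamma_n\langle\Phi,\partial_eF_e\rangle_n$.

For any blind $G$, define
\begin{gather*}
a_n(S,p)=E_n[G\mid S_m=S],\\
w_m[G]=\sum_{n=1}^J\gamma_nr_n(a_n-a_0),\qquad
\Lambda=\sum_{n=0}^J\gamma_nr_n .
\end{gather*}
As $\langle\Phi,\partial_eG\rangle_n=\langle W,r_n\partial_ea_n\rangle$, we
have shown, with $G=F_e$, that
\begin{multline}
\langle\Phi,\LL_ef_e\rangle=\langle W,\partial_ew_m[F_e]\rangle\\
+\langle W,\Lambda\,\partial_ea_0\rangle+\Ot(\WW\EE^{1/2}).\label{weak}
\end{multline}

The function $\Lambda(S)$ is the drift of the pointer, and it is here that
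the value of $c$ matters. The density $r_n$ is the conditional expectation,
given $S_m$, of $I_N(\emptyset)/[I_{N-n}(\emptyset)I_n(S_{N-n})]$, which
has mean one. Moving one center changes $I_n$ by at most $nvV^{n-1}$, and
so changes this function by at most $4^nnv/V$. Thus $\Lambda$ is the
conditional expectation of a function with mean $\sum_n\gamma_n$ that
changes by $O(1/N)$ when one center moves. We apply the concentration bound
stated after \eq{dob}, with $s=N^{-1/2}\log N\lesssim1/L$. Up to a
negligible probability,
\begin{equation}
|\Lambda|\lesssim|c-c_*|+1/L .\label{drift}
\end{equation}

The fourth step does not involve the dynamics. It shows that the functions
$w_m[G]$ determine the size of a blind function $G=\SSS g$. Let
$\Delta_n=a_{n+1}-a_n$, taken to be zero if $m+n\ge N$. We compare it with
the martingale increment
\[
\zeta_n(S,x,p)=a_n(S\cup x,p)-a_n(S,p).
\]
Suppose that $x\in K_{R/2}(p)$ does not overlap $S$, and put $k=N-n-m-1$.
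We integrate $G\,\one(S\cup x\cup Y)$ over $k$-tuples $Y$, and expand
$\one(x\cup Y)$ by \eq{mayer}. A cluster of $j\le J$ spheres attached to
$x$ is invisible to $G$, and leaves a system of $N-n-1-j$ spheres. The
integral is therefore
\[
I_k(S)\Big[\sum_{j=0}^{\min(J,k)}\beta_j\,a_{n+1+j}(S,p)+\Ot(0)\Big],
\]
where $\beta_0=1$ and, by \eq{ratio}, $|\beta_j|\le(12\eps)^j$. The
coefficients do not depend on $G$. Dividing by the same formula for $G=1$
and summing by parts, we get
\begin{equation}
\zeta_n=\Delta_n+\sum_{j=1}^Jq_j\Delta_{n+j}+\Ot(0),\quad
|q_j|\le(C\eps)^j .\label{incr}
\end{equation}

The case $G=1$ also shows that the density of $x_{m+1}$ given $S_m$ lies
between $1/(2V)$ and $2/V$ on the free region. For a family of functions
$\Xi(S,x,p)$ indexed by $m<N-n$, let
\[
[\Xi]_n^2=\sum_mE_n\avg_{p\in K_{R/2}(x_{m+1})}|\Xi(S_m,x_{m+1},p)|^2 .
\]
If $\Xi$ does not depend on $x$, we can integrate over $x$ first. Since at
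least half of $K_{R/2}(p)$ is free,
\begin{equation}
\frac1{4V}\sum_m\|\Xi\|_n^2-\delta_N\le[\Xi]_n^2\le
\frac2V\sum_m\|\Xi\|_n^2 .\label{equiv}
\end{equation}
On the other hand, martingale increments are orthogonal in $m$. With
\eq{trace}, this gives
\begin{equation}
[\zeta_n-\overline{\zeta_n}]_n\lesssim\|\nabla G\|_n,\qquad
[\overline{\zeta_n}]_n^2\le V^{-1}\|G\|_n^2 .\label{orth}
\end{equation}

Put $Q_n^2=V^{-1}\sum_m\|\Delta_n\|_n^2$. For $n\le J$, Eqs.~(\ref{seven})
and (\ref{incr})--(\ref{orth}) yield
\[
Q_n\le2\cdot7^n\Big(\frac{\|G\|}{\sqrt V}+\Ot(\|\nabla G\|)\Big)
+\sum_{j=1}^J(C\eps)^jQ_{n+j}.
\]
Here the factor $2^{j/2}$ from changing $E_n$ into $E_{n+j}$ is absorbed in
$C$. We multiply by $14^{-n}$ and sum over $n\le J$. The terms with $n+j>J$
are negligible, and the other terms of the last sum add up to less than
half of the left side. Hence
\begin{equation}
\sum_{n=0}^J14^{-n}Q_n\le8V^{-1/2}\|G\|+\Ot(\|\nabla G\|).\label{Q}
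\end{equation}

Now $w_m=\sum_{j<J}\Gamma_j\Delta_j$, with
$\Gamma_j=\sum_{j<n\le J}\gamma_nr_n$. These coefficients do not depend on
$p$. By \eq{gamma}, $\gamma_1/4\le\Gamma_0\le C\gamma_1$ and
$|\Gamma_j|\le\gamma_1(C\eps)^j$ for $j\ge1$. A first consequence of \eq{Q}
is
\begin{equation}
\frac1V\sum_{m<N-2J}\|w_m[G]\|^2\lesssim\frac{\|G\|^2}V+\|\nabla G\|^2 .
\label{upper}
\end{equation}

For the converse, fix $m_0\le N-2J$. The increment $\overline{\zeta_0}$ has
zero mean given $S_m$, so subtracting a function of $S_m$ can only increase
its norm. For $m<N-2J$ we subtract $\overline{w_m}/\Gamma_0$. By \eq{incr},
the difference is, up to a negligible term,
\[
(\overline{\zeta_0}-\zeta_0)+\frac{w_m-\overline{w_m}}{\Gamma_0}
+\sum_{j=1}^J\Big(q_j-\frac{\Gamma_j}{\Gamma_0}\Big)\Delta_j ,
\]
with $\Gamma_J=0$. For the $2J$ remaining values of $m$ we subtract
$\overline{\Delta_0}$ instead. The middle term is then
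$\Delta_0-\overline{\Delta_0}$, of norm $\Ot(L\|\nabla G\|)$, and we use
$L^2\le V$. In both cases the coefficient of $\Delta_j$ is at most
$(C\eps)^j$. Equations (\ref{equiv})--(\ref{Q}) therefore give
\begin{multline*}
\sum_{m\ge m_0}E_0|\overline{\zeta_0}|^2\le C\eps^2\frac{\|G\|^2}V\\
+\Ot\Big(\|\nabla G\|^2+\frac1V\sum_{m=m_0}^{N-2J-1}
\|w_m-\overline{w_m}\|^2\Big).
\end{multline*}
The first term on the right carries no logarithm, and it can be absorbed.
Indeed, $V^{-1}\|G\|^2$ is the sum of the left side, of
$E_0|E_0[\overline G|S_{m_0}]|^2$, and of
$V^{-1}\|G-\overline G\|^2\le\|\nabla G\|^2$. We conclude that
\begin{multline}
\frac{\|G\|^2}V\lesssim\|\nabla G\|^2+E_0\big|E_0[\overline G|S_{m_0}]\big|^2\\
+\frac1V\sum_{m=m_0}^{N-2J-1}\|w_m[G]-\overline{w_m[G]}\|^2 .\label{static}
\end{multline}

We can now bound the resolvent. Let $f$ have zero mean and $|f|\le1$, let
$\omega$ be real with $|\omega|\le16$, and put $h=(\LL-i\omega)f$. Then
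$\EE\le\|f\|\|h\|$ and
\begin{equation}
\LL_ef_e=h_e+i\omega f_e+L^{-2}(f_e-u).\label{motion}
\end{equation}
We apply \eq{static} to the average $F$ of the $F_e$ over directions. By
Eqs.~(\ref{smooth}) and (\ref{energy}), the quantities $\|\nabla F_e\|^2$,
$E_0|\overline F-u|^2$, $V^{-1}\|F_e-F\|^2$ and $V^{-1}\|f_e-F\|^2$ are all
$\Ot(\EE)$. If $\omega^2L^4<1$ we take $m_0=0$. Otherwise we take the
largest $m_0\le N-2J$ with $\theta_{m_0}\le\omega^2L^4$. In both cases,
$\omega^2L^4\le2\theta_m$ for $m_0\le m<N-2J$.

For each such $m$ and each $e$, we use the test function
$W=(-\nabla^2)^{-1}\partial_ew_m[F_e]$. It has $\overline W=0$ and
$\|W\|\le L\|\nabla W\|$. The first term on the right of \eq{weak} equals
$\|\nabla W\|^2$. By \eq{drift}, the second is
$\Ot(M^{1/2}\|\nabla W\|\EE^{1/2})$. Since $\Phi$ is orthogonal to $u$,
Eqs.~(\ref{energy}) and (\ref{motion}) bound the left side by a constant
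times
\[
L\|\nabla W\|\left(\|h\|+(|\omega|+L^{-2})L\EE^{1/2}\right).
\]
Therefore
\[
\|(-\nabla^2)^{-1/2}\partial_ew_m[F_e]\|^2=\|\nabla W\|^2
\lesssim\theta_mM\EE+L^2\|h\|^2 .
\]
For any $w$, we have
$\|w-\overline w\|^2=\sum_e\|(-\nabla^2)^{-1/2}\partial_ew\|^2$, and each
of these operators is a contraction. We pass from $F_e$ to $F$ by
\eq{upper} with $G=F_e-F$. As $\sum_m\theta_m\lesssim N$, the last term of
\eq{static} is $\Ot(M\EE+V\|h\|^2)$.

It remains to bound $\mu^2=E_0|W|^2$ for $W=E_0[u|S_{m_0}]$. If
$\omega^2L^4<1$, then $W$ is the mean of $f$, and $\mu=0$. Otherwise we use
this $W$ as a test function. It does not depend on $p$, so both scalar
products on the right of \eq{weak} vanish. Averaging \eq{motion} over $e$
removes its last term and leaves
\[
|\omega|V\mu^2\lesssim\mu\left(\theta_{m_0}^{1/2}\EE^{1/2}+V^{1/2}\|h\|\right).
\]
Since $1\le\theta_{m_0}^{1/2}\le|\omega|L^2\le|\omega|V$, we get
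$\mu^2\lesssim\EE+V\|h\|^2$. Altogether, \eq{static} becomes
\[
V^{-1}\|f\|^2\lesssim M\|f\|\|h\|+V\|h\|^2 .
\]
With norms now taken in $L^2(\pi)$, and a suitable
$\tau_0=N(\log N)^\kappa M$, this means that
\begin{equation}
\|f\|\le\tau_0\|(\LL-i\omega)f\|+\delta_N\|f\|_\infty\label{res}
\end{equation}
for all bounded $f$ of zero mean. For $|\omega|>16$, \eq{res} holds without
the last term, because $\|\LL\|\le8$.

The passage to \eq{main} is the Gearhart--Pr\"uss argument \cite{wei}, in
which we keep track of the error term. Let $f_t=\exp(t\LL)f$ and
$\tau=3\pi\tau_0$. We apply \eq{res} to
\[
g_\omega=\int_0^\tau\sin(\pi t/\tau)\exp(-i\omega t)f_t\,\dd t ,
\]
which is bounded by $\tau\|f\|_\infty$. An integration by parts shows that
$(\LL-i\omega)g_\omega$ is the same integral with the sine replaced by
$-(\pi/\tau)\cos(\pi t/\tau)$. We square, integrate over $\omega$, and use
Plancherel's identity. As $\|f_t\|$ is nonincreasing,
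\[
\|f_\tau\|^2\le\tfrac29\|f\|^2+\delta_N\|f\|_\infty^2 .
\]
The supremum norm does not grow in time, so this can be iterated. After an
adjustment of $\kappa$, the proof of \eq{main} is complete.

Let us now compare with other algorithms (see Table~\ref{tab}), at the same
densities. Consider the density wave $g=\sum_j\cos(2\pi x_j\cdot e_1/L)$.
To bound its variance from below, let $g'$ be obtained from $g$ by
subtracting from each term its conditional mean given the other centers.
Then $E_0[gg']$ is a sum of $N$ conditional variances, and is at least
$N/4$. Moving one center changes $g'$ by $O(1)$, so $E_0g'^2=O(N)$ by
\eq{dob}. Hence $E_0g^2$ is at least of order $N$. A move of total
displacement $\Ot(1)$ changes $g$ by $\Ot(1/L)$. By the variational
principle, a reversible algorithm made of such moves needs $NL^2$ of them,
up to logarithms.

\begin{table}[t]
\centerline{\begin{tabular}{l|c}
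Algorithm & Moves\\
\hline
Reversible, short moves & at least $NL^2$\\
SEC, independent starts, fixed $\ell$ & at least $NL$\\
SEC with pointer, $c=c_*$ & at most $N$\\
Any, $O(1)$ spheres per move & at least $N$
\end{tabular}}
\caption{Bounds on the number of moves needed to decorrelate the slowest
bounded observable, up to powers of $\log N$.}
\label{tab}
\end{table}

Suppose next that $p$ and $e$ are redrawn before every move, and call the
resulting generator $\LL'$. Without move (iii), this is the irreversible
SEC algorithm of \cite{bkw} along random axes, apart from idle steps. The
following argument holds with or without move (iii). The function $\LL'g$
has zero mean, and is an average over $p$ of changes of size $\Ot(1/L)$.
Once the chains with more than $J$ collisions are discarded, each change
depends only on the spheres in $K_{4R}(p)$. Moving one center thus alters
the average by $\Ot(1/(LV))$, and \eq{dob} gives
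$E_0|\LL'g|^2\lesssim1/(NL^2)$. Since
$\|\exp(t\LL')g-g\|\le t\|\LL'g\|$, the autocorrelation of $g$ remains
above $1/2$ up to a time $NL/(\log N)^{O(1)}$. At fixed $\ell$, the pointer
therefore gains a factor of at least $L$, up to logarithms.

No further power of $L$ can be gained. Consider any stationary process that
displaces $O(1)$ spheres per unit time on average, and let
$g_q=\sum_j\exp(iq\cdot x_j)$. Average $E[g_q(0)^*g_q(t)]$ over the wave
vectors in a large cube. The limit is the mean number of centers common to
the two configurations, which is $N-O(t)$. For $t$ a small multiple of $N$,
some $g_q$ thus still has an autocorrelation above $1/2$.

In conclusion, event chains guided by a pointer without drift remove the
hydrodynamic slowing down of the dilute hard-sphere fluid in all dimensions
$d\ge2$. Their correlation time is, up to logarithms, the smallest possible
for any method that moves a bounded number of spheres at a time, even one
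with moves across the whole box. This proves, for the algorithm defined
here, the scaling that was observed for factor fields in \cite{maggs}.

The result has limits. The threshold $\eps_0$ that comes out of the proof
is far below the melting density, and we make no claim about running times
at practical sizes. The term $\delta_N$ in \eq{main} means that we have not
proved a spectral gap. Some restriction on the initial state is
unavoidable, since emptying one half of the box into the other takes a
total displacement of order $NL$. The Metropolis moves serve only to
establish the local estimate of \eq{smooth}. Whether the event chains alone
can provide that estimate, and whether $z=0$ can be proved throughout the
fluid phase, remain open questions.

\end{document}
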